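\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Qed}{\rule{2.5mm}{3mm}}
\newenvironment{proof}{{\noindent \sc Proof:}}{\hfill $\Qed$\bigskip}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\bf\large AN ASYMPTOTIC CLASSIFICATION OF VERTEX- AND\\[2pt]
EDGE-TRANSITIVE GRAPHS OF EVEN VALENCY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm
\hrule
\begin{abstract}
A vertex- and edge-transitive graph is either arc-transitive or {\em half-arc-transitive}. The second
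possibility requires even valency and has usually been regarded as the exceptional one. In valency $4$
the {\em tightly attached} half-arc-transitive graphs were classified by Maru\v si\v c and \v Sparl.
It is shown here that tightly attached graphs are in fact typical, and that this is so in every even valency.
For each even $d \geq 4$, as $n$ tends to infinity through a set of natural density $1$, almost every
connected vertex- and edge-transitive graph of valency $d$ and order $n$ is a tightly attached
half-arc-transitive metacirculant from one explicit family. The automorphism groups and the isomorphisms of these
graphs are determined. This yields, for the same orders, an asymptotic formula for the number of all
connected vertex- and edge-transitive graphs of valency $d$ and order $n$.
\end{abstract}
\hrule\medskip


\section{Introductory remarks}

All graphs considered here are finite, simple and connected, and all groups are finite. Groups act on the right.
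We write $\ZZ_r^*$ for the group of units of the ring $\ZZ_r$, and $G'$ for the derived subgroup of a group $G$.
The letters $p$ and $\ell$ always denote primes. Standard results on groups may be found in \cite{Rob}, and
standard results on the prime divisors of integers in \cite{Ten}.

Let $\G_d(n)$ be the set of isomorphism classes of vertex- and edge-transitive graphs of valency $d$ and order $n$.
A member of $\G_d(n)$ which is not arc-transitive is called {\em half-arc-transitive}. Tutte \cite{Tut} observed
that this forces $d$ to be even, and asked whether such graphs exist. Bouwer \cite{Bou} found examples for every
even $d \geq 4$. Since then the central problems have been to classify the half-arc-transitive graphs, and to
decide when a graph with a half-arc-transitive group of automorphisms is itself half-arc-transitive.

One line of attack fixes the arithmetic shape of the order. There are no half-arc-transitive graphs of order $p$
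or $2p$ \cite{Cha,CO}, and those of order $3p$, $4p$ or a product of two primes were studied in \cite{AX,KMSWX,Wan}.
The broadest results of this kind are due to Li, Lu and Wang, who described the structure of edge-transitive graphs
of square-free order and bounded valency \cite{LLW1}, and classified the vertex- and edge-transitive ones
of valency $4$ \cite{LLW2}.

A second line of attack uses the orientation that a half-arc-transitive group induces on the edges.
Linking two oriented edges whenever they have the same head or the same tail splits the edge set into classes
called {\em alternets} \cite{HKM,Wil}. The graph is {\em tightly attached} if the heads of each alternet
are precisely the tails of another one. In valency $4$ the alternets are cycles, and half of their
common length is the {\em radius}. Maru\v si\v c proved the following.

\begin{theorem}[{\cite[Theorem~3.4]{Mar}}]
\label{the:odd}
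The tightly attached half-arc-transitive graphs of valency $4$ and odd radius $r$ are the graphs
$\X_o(m,r;q)$ with $m \geq 3$, $q \in \ZZ_r^*$, $q^m = \pm 1$ and $q^2 \neq \pm 1$, apart from an explicit list of
arc-transitive exceptions, all of which have $m \in \{3,6\}$ and $7 \mid r$.
\end{theorem}

Building on the work of Maru\v si\v c and Praeger \cite{MP}, \v Sparl \cite{Spa} settled the case of even radius.
He presented the completed list as the first step in classifying all half-arc-transitive graphs of valency $4$.
In higher valency only particular families have been analysed; see for instance \cite{CZ,LS}.
These results do not say how much of the whole class has been found, nor whether half-arc-transitivity is rare.
Small examples favour arc-transitivity. Of the $11941$ graphs of valency $4$ and order at most $1000$
with a half-arc-transitive group of automorphisms, $8695$ are arc-transitive \cite{PSV1}.

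The purpose of this paper is to answer both questions for almost all orders, in every even valency and with no
assumption on the automorphism group. Let $d = 2h \geq 4$, and let $E$ be the abelian group of order $h$ and
square-free exponent. Let $e(t)$ be the number of $x \in E$ with $x^t = 1$. Thus $e(t)$ is the largest
divisor of $h$ all of whose prime divisors divide $t$. Put
\begin{equation}
\label{eq:W}
	W_d(n) = \sum_{r} \ \prod_{p \mid r} \big(e(p-1)-1\big) \gcd(p-1,\, n/r),
\end{equation}
where $r$ runs over the square-free divisors of $n$ which are coprime to $n/r$. The graphs
$\X(m,r;A,q)$ below are defined in Section~\ref{sec:graphs}. For $A = \{1,-1\}$ and $m \geq 3$ they are
graphs $\X_o(m,r;q)$.

\begin{theorem}
\label{the:main}
Let $d = 2h \geq 4$ and $\eta > 0$. There exist $\delta > 0$ and $L \geq 1$ such that the following hold for all $n$
outside a set of upper density at most $\eta$.
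\begin{itemize}
\item[(i)] All but a proportion of at most $(\log n)^{-\delta}$ of the graphs $X \in \G_d(n)$ are
half-arc-transitive and tightly attached, and satisfy
$$ X \cong \X(m,r;A,q) \quad\mbox{and}\quad \Aut X \cong \ZZ_r \rtimes (\ZZ_m \times E). $$
Here $n = mr$, $m \geq 3$, $r$ is square-free and coprime to $m$, $A \cong E$, $q^m = 1$ and $q^2 \notin A$.
\item[(ii)] For some $\theta$ with $|\theta| \leq (\log n)^{-\delta}$ we have
$$ |\G_d(n)| = (1+\theta)\, \frac{W_d(n)}{2\,e(n)\,|\Aut E|}. $$
\item[(iii)] Every $X \in \G_d(n)$, without exception, has an $\Aut X$-invariant partition into blocks of size at most $L$
whose quotient graph is some $\X(m,r;A,q)$.
\end{itemize}
\end{theorem}

\begin{corollary}
\label{cor:main}
For every even $d \geq 4$ there is a set of natural density $1$ such that, as $n \to \infty$ in this set,
the proportion of tightly attached half-arc-transitive graphs in $\G_d(n)$ tends to $1$, and
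$|\G_d(n)| \sim W_d(n)/(2e(n)|\Aut E|)$.
\end{corollary}

In particular, for almost all orders the list in Theorem~\ref{the:odd} contains almost all vertex- and
edge-transitive graphs of valency $4$. Along the way we extend the criterion $q^2 \neq \pm 1$ to all even valencies for
these orders (Proposition~\ref{pro:criterion}), and we find all isomorphisms between the graphs in (i)
(Proposition~\ref{pro:iso}). The graphs are counted one order at a time, and a set of exceptional orders cannot be
avoided; see the end of Section~\ref{sec:proof}.

The graphs $\X(m,r;A,q)$ are metacirculants in the sense of \cite{AP}, and graphs of this form occur in
\cite{AX,LS,Wan}. The large prime divisors of a typical integer were used to restrict groups of that order, and
so to bound the density of the orders of symmetric graphs, by Conder, Verret and Young \cite{CVY}; see also
\cite{CLP}. The sum (\ref{eq:W}) resembles H\"older's formula for the number of groups of square-free order, whose
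size was studied in \cite{EMM}. The new ingredients are a structure theorem that needs no bound on the vertex
stabilizer, and a prime by prime comparison showing that a single type of graph outnumbers all the others together.
The classification of finite simple groups is used only in Lemma~\ref{le:simple}.

Section~\ref{sec:graphs} introduces the graphs, and Section~\ref{sec:prelim} collects the arithmetic we need.
The structure theorem is proved in Section~\ref{sec:quot}. In Sections~\ref{sec:AT} and~\ref{sec:HAT} we bound the
number of arc-transitive graphs and the number of half-arc-transitive graphs outside the main family.
The main family is counted in Section~\ref{sec:proof}, where Theorem~\ref{the:main} is proved.


\section{The graphs $\X(m,r;A,q)$}
\label{sec:graphs}

Call a quadruple $(m,r;A,q)$ {\em admissible} if $m, r \geq 1$ are integers, $r$ is square-free,
$A \leq \ZZ_r^*$, $q \in \ZZ_r^*$, $q^m \in A$, and $A$ has nontrivial image in $\ZZ_p^*$ for every $p \mid r$.
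For such a quadruple let $D(m,r;A,q)$ be the digraph with vertex set $\{u_i^j \mid i \in \ZZ_m,\ j \in \ZZ_r\}$ and arcs
$$ u_i^j \to u_{i+1}^{j + q^i a} \quad ; \quad i \in \ZZ_m,\ j \in \ZZ_r,\ a \in A. $$
This makes sense because the coset $q^iA$ depends only on $i$ modulo $m$. Let $\X(m,r;A,q)$ be the underlying simple graph.
The rules
$$ u_i^j\rho = u_i^{j+1}, \qquad u_i^j \sigma = u_{i+1}^{qj}, \qquad u_i^j\tau_a = u_i^{aj} \quad (a \in A) $$
define automorphisms of the digraph. Put
$$ T = \{\tau_a \mid a \in A\}, \qquad B = \la T, \sigma\ra, \qquad H = H(m,r;A,q) = \la \rho, B\ra. $$
The digraph and these three groups are unchanged if $q$ is replaced by another element of $qA$.

\begin{proposition}
\label{pro:basic}
Let $(m,r;A,q)$ be admissible and let $X = \X(m,r;A,q)$. Then the following hold.
\begin{itemize}
\item[(i)] The group $B$ is abelian of order $m|A|$, and $H = \la \rho \ra \rtimes B$. The stabilizer of $u_0^0$ in $H$ is
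$T$. Moreover, $H' = \la \rho\ra$ and $H = \la T, \sigma\rho\ra$.
\item[(ii)] The graph $X$ is connected, and $H$ is transitive on its vertices and edges. If $m \geq 3$, then $X$ has valency
$2|A|$ and is tightly attached relative to the half-arc-transitive action of $H$.
\item[(iii)] We have $X \cong \X(m,r;A,q^{-1})$. If $q^2 \in A$, then $X$ is arc-transitive.
\end{itemize}
\end{proposition}

\begin{proof}
We have $\rho^\sigma = \rho^q$, $\rho^{\tau_a} = \rho^a$, $\sigma\tau_a = \tau_a\sigma$ and $\sigma^m = \tau_{q^m}$.
This gives the first two sentences of (i). By admissibility the elements $a-1$, $a \in A$, generate the additive group
$\ZZ_r$. Since $[\sigma\rho,\tau_a] = \rho^{a-1}$, the rest of (i) follows.

The arcs of the digraph form the $H$-orbit of $(u_0^0,u_1^1)$, and $u_0^0\sigma\rho = u_1^1$. Thus
$H = \la T,\sigma\rho\ra$ shows that $X$ is connected. If $m \geq 3$, each vertex has $|A|$ out-neighbours and $|A|$
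in-neighbours, all distinct. The differences of the elements of $q^iA$ generate $\ZZ_r$, so the arcs from vertices with
subscript $i$ to vertices with subscript $i+1$ form a single alternet. This proves (ii).

The map $u_i^j \mapsto u_{-i}^{-qj}$ takes each arc of $D(m,r;A,q)$ to the reverse of an arc of $D(m,r;A,q^{-1})$. If
$q^2 \in A$, these two digraphs are equal, and (iii) follows.
\end{proof}

If the derived subgroup of a group is cyclic of order $r$, we let $\chi$ denote the homomorphism from that
group to $\ZZ_r^*$ given by $c^g = c^{\chi(g)}$ for all $c$ in the derived subgroup. It does not depend on any choice of generator.
For the group $H$ and any vertex $v$ we have
\begin{equation}
\label{eq:chi}
	\chi(H_v) = A, \qquad \chi(\sigma) = \chi(\sigma\rho) = q, \qquad \chi(H) = \la A, q\ra.
\end{equation}


\section{Notation and preliminary results}
\label{sec:prelim}

From now on $d = 2h \geq 4$ is fixed. For a positive integer $t$ let $t^\sharp$ be the largest divisor of $t$
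that has no prime divisor $\ell \leq d$.

\begin{lemma}
\label{le:simple}
The upper density of the set of integers that are divisible by $|S|^\sharp$ for some nonabelian simple group $S$ with $|S| > K$
tends to $0$ as $K \to \infty$.
\end{lemma}

\begin{proof}
To all but finitely many $S$ we assign a divisor $\nu(S)$ of $|S|^\sharp$. We do so in such a way that $\nu(S) \to \infty$ as
$|S| \to \infty$, and that the reciprocals of the distinct values of $\nu$ have a finite sum. The upper density in question is then
at most a tail of this sum. We use the classification of finite simple groups and the order formulas in \cite{Atlas}.

If $S$ is alternating of large degree $t$, let $\nu(S) = \ell^2$, where $\ell$ is the largest prime not exceeding $t/2$.
If $S$ is of Lie type in characteristic $\ell > d$ and is not $\PSL(2,\ell)$, let $\nu(S)$ be the $\ell$-part of $|S|$.
This is a proper power of $\ell$, and $|S| < \nu(S)^3$. The reciprocals of the proper prime powers have a finite sum.

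If $S = \PSL(2,\ell)$ with $\ell > d$, write $\ell - 1 = yz$ with $z = (\ell-1)^\sharp$, and let $\nu(S) = \ell z > yz^2$.
The pair $(y,z)$ determines $\ell$. Since all prime divisors of $y$ are at most $d$, the sum of $1/(yz^2)$ over all such pairs
is finite.

Finally, let $S$ be of Lie type in characteristic $\ell \leq d$, with field parameter $q_0$. Let $z$ be the order of the
centre of the corresponding universal group. The order $z|S|$ of that group is divisible by $q_0^a - 1$, where
$a = t+1$ for type $A_t$, $a = 2\lfloor (t+1)/2\rfloor$ for ${}^2A_t$, $a = 2t$ for $B_t$ and $C_t$, $a = 2t-2$ for $D_t$ and ${}^2D_t$,
and $a = 1$ for the remaining types. Write $q_0^a = \ell^f$. Then $z \leq f+3$, and $f \to \infty$ as $|S| \to \infty$. Let
$$ \nu(S) = \left(\frac{\ell^f-1}{\gcd(\ell^f-1,z)}\right)^{\sharp}. $$
For each $p \leq d$ the $p$-part of $\ell^f-1$ is at most a constant multiple of the $p$-part of $f$. Hence
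$\nu(S) \geq c\,\ell^f/f^2$ for a constant $c > 0$ depending only on $d$. Each pair $(\ell,f)$ gives at most $f+3$ values of $\nu$,
so the sum of reciprocals is again finite.
\end{proof}

Given $K \geq d$, call a prime {\em large} if it exceeds $K$. Write $n = n_0n_1$, where $n_0$ has no large prime divisors and
$n_1$ has only large prime divisors. We say that $n$ is {\em $K$-good} if $n_1 > 1$ is square-free, and no nonabelian simple group $S$
with $|S|^\sharp \mid n$ has order divisible by a large prime. A prime $p \mid n_1$ is {\em free} if it does not divide
$p'-1$ for any prime $p' \mid n$.

\begin{lemma}
\label{le:typical}
For every $\eta > 0$ there exist integers $K \geq d$ and $L$, and a real $\gamma > 0$, with the following property. Every $n$ outside a set of upper density at most
$\eta$ is $K$-good, satisfies $3 \leq n_0 \leq L$, and has at least $\gamma \log\log n$ free prime divisors in each reduced residue class
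modulo $h^2n_0$.
\end{lemma}

\begin{proof}
Consider the integers divisible by the square of a large prime, those with no prime divisor in the interval $[3,K]$, and those in
Lemma~\ref{le:simple}. Choose $K$ so that each of these three sets has upper density at most $\eta/4$. If $n_0 > L$, then $n$ is
divisible by a power of some $\ell \leq K$ exceeding $L^{1/K}$. Such $n$ have upper density at most $KL^{-1/K}$, and we choose $L$ to make
this at most $\eta/4$. Since $n_0 \leq L$ implies $n_1 > 1$ for all $n > L$, it remains to find the free primes.

Let $N = h^2L!$, let $x$ be large and put $y = (\log x)^2$. Fix a reduced residue class modulo $N$, and let $P$ be the set of its
primes in $(y,x]$. By Mertens' theorem for arithmetic progressions,
$\mu = \sum_{p \in P} 1/p \sim (\log\log x)/\varphi(N)$. The Tur\'an--Kubilius inequality says that the number of divisors of $n$ in $P$
differs from $\mu$ by a quantity whose mean square over $n \leq x$ is $O(\mu)$. Thus all but $o(x)$ integers $n \leq x$ have at least
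$(\log\log x)/(2\varphi(N))$ divisors in $P$.

If a prime divisor $p > y$ of $n$ is not free, then $p(jp+1) \mid n$ for some $j \geq 1$. The number of such $n \leq x$ is at most
$$ \sum_{p > y}\ \sum_{j \leq x} \frac{x}{jp^2} \ \leq\ \frac{x(1+\log x)}{y-1} = o(x). $$
Every reduced class modulo $h^2n_0$ contains one modulo $N$, so $\gamma = 1/(2\varphi(N))$ will do.
\end{proof}

We now fix $\eta$, together with $K$, $L$ and $\gamma$ as in Lemma~\ref{le:typical}, and call $n$ {\em typical} if it has the properties
listed there. A quantity is {\em bounded} if it has an upper bound depending only on $d$ and $\eta$.
Observe that $|\Hom(E,\ZZ_p^*)| = e(p-1)$. By considering each Sylow subgroup we see that
\begin{equation}
\label{eq:hom}
	|\Hom(F,\ZZ_p^*)| \leq e(p-1) \quad \mbox{for every abelian group $F$ of order dividing $h$.}
\end{equation}

Let $n$ be typical. For a function $b$ from the prime divisors of $n_1$ to the nonnegative integers, put
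$$ \Phi(b) = \sum_{rs = n_1}\ \prod_{p \mid r} b(p)\gcd(p-1,s). $$
Note that $\Phi(b) \geq \prod_{p \mid n_1}(1+b(p))$. The function against which all others will be measured is
$$ \beta(p) = \big(e(p-1)-1\big)\gcd(p-1,n_0). $$
It satisfies $1+\beta(p) \leq hL$, and
\begin{equation}
\label{eq:beta}
	\beta(p) = (h-1)n_0 \quad \mbox{whenever}\quad p \equiv 1 \pmod{h^2n_0}.
\end{equation}
Define $\delta_0 > 0$ by $e^{-\delta_0} = (1-1/(hL))^{\gamma}$, where on the left $e$ is the base of natural logarithms.
A quantity is {\em negligible} if it is at most a bounded multiple of $(\log n)^{-\delta_0}\Phi(\beta)$.
All our estimates come from the next lemma.

\begin{lemma}
\label{le:compare}
Let $n$ be typical. Suppose that $b(p) \leq \beta(p)$ for all $p \mid n_1$, and that the inequality is strict for all $p \mid n_1$ in some
reduced residue class modulo $h^2n_0$. Then $\Phi(b)$ is negligible.
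\end{lemma}

\begin{proof}
Let $P$ be the set of free primes in this class, and let $f$ be their product. For $p \mid n_1$, the value of $\gcd(p-1,s)$ does not
depend on which members of $P$ divide $s$. Summing first over the two possibilities for each member of $P$, we get
$$ \Phi(b) = \sum_{rs = n_1/f}\ \prod_{p \mid r} b(p)\gcd(p-1,s)\ \prod_{p \in P}\big(1 + b(p)\gcd(p-1,s)\big), $$
and similarly for $\beta$. If $p \in P$ and $g \geq 1$, then $b(p) \leq \beta(p)-1$ gives
$$ \frac{1+b(p)g}{1+\beta(p)g} \leq 1 - \frac{g}{1+\beta(p)g} \leq 1 - \frac{1}{1+\beta(p)} \leq 1 - \frac{1}{hL}. $$
Comparing the two sums term by term and using $|P| \geq \gamma\log\log n$, we obtain
$\Phi(b) \leq (\log n)^{-\delta_0}\Phi(\beta)$.
\end{proof}


\section{The quotient graphs}
\label{sec:quot}

In this section $n$ is only assumed to be $K$-good. We show that every graph in $\G_d(n)$ has one of the graphs of Section~\ref{sec:graphs}
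as a quotient with small blocks. The vertex stabilizer may be very large, and the only thing we use about its order is that
it has no prime divisor exceeding $d$.

\begin{theorem}
\label{the:structure}
Let $n$ be $K$-good, let $X \in \G_d(n)$ and let $G = \Aut X$. There exist an admissible quadruple $(m,r;A,q)$ and a $G$-invariant partition
of the vertex set into blocks of size $k$, with $k \mid n_0$, $r \mid n_1$ and $n = kmr$, such that the following hold.
\begin{itemize}
\item[(i)] The blocks can be labelled so that the quotient graph is $\X(m,r;A,q)$ and the group induced by $G$ is $H(m,r;A,q)$.
No edge lies inside a block, and the order of the kernel of the action on blocks has no large prime divisor.
\item[(ii)] If $X$ is half-arc-transitive, then $|A|$ divides $h$.
\item[(iii)] If $X$ is arc-transitive, then $|A|$ divides $2h$, $m \leq 2$ and $-q \in A$.
\end{itemize}
\end{theorem}

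\begin{proof}
Let $(v,w)$ be an arc of $X$, and choose $g \in G$ with $vg = w$. By edge-transitivity every neighbour of $v$ lies in the $G_v$-orbit of
$vg$ or of $vg^{-1}$, so connectedness gives $G = \la G_v, g\ra$. An element of prime order exceeding $d$ which fixes a vertex also fixes its
neighbours. Hence $|G_v|$ has no such prime divisor, and $|G|^\sharp$ divides $n$.

It follows that each large prime divides $|G|$ at most once. Since $n$ is $K$-good, no large prime divides the order of a nonabelian
composition factor of $G$. Thus, for large $p$, a chief factor of order divisible by $p$ has order $p$, and so is centralized by $G'$.
The intersection of the centralizers of the chief factors of order divisible by $p$ has a normal $p$-complement \cite[9.3.1]{Rob}.
Therefore $G'$ has a normal $p$-complement for every large $p$. Let $M$ be the intersection of these complements. Then $M$ is normal in $G$,
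its order has no large prime divisor, and $G'/M$ is cyclic of some order $r \mid n_1$.

Take the orbits of $M$ as the blocks. Their size $k$ divides both $|M|$ and $n$, and so divides $n_0$. Let $u$ be the block containing $v$.
Its stabilizer is $G_vM$, whose order has no large prime divisor, so the same is true of the kernel of the action on blocks.
Let $\bar G$ be the induced group and let $T$ be the image of $G_v$. Then $T$ is the stabilizer of $u$, and $C = \bar G'$ is cyclic of order $r$,
coprime to its index. As $\bar G$ is soluble, Hall's theorem provides a complement $B$ of $C$ which contains $T$. The group $B$ is abelian.

Write the image of $g$ as $\sigma\rho$ with $\sigma \in B$ and $\rho \in C$. From $\bar G = \la T, \sigma\rho\ra$ we get
$C = \la \rho\ra$ and $B = \la T,\sigma\ra$. Put
$$ m = |B:T|, \qquad A = \chi(T), \qquad q = \chi(\sigma). $$
Then $\sigma^m \in T$, so $q^m \in A$. The kernel of $\chi$ on $T$ is central in $\bar G$ and fixes $u$, so it is trivial.
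If $A$ were trivial modulo some $p \mid r$, then the image of $T$ in $\bar G/\la \rho^p\ra$ would be central. That quotient, being generated by a central
subgroup and one further element, would be abelian, contrary to $\bar G' = C$. So $(m,r;A,q)$ is admissible.

There are $|\bar G:T| = mr$ blocks, namely $u_i^j = u\sigma^i\rho^j$ with $i \in \ZZ_m$ and $j \in \ZZ_r$. With this labelling $\rho$ and $\sigma$
act as in Section~\ref{sec:graphs}, and an element $\tau \in T$ acts as $\tau_{\chi(\tau)}$. Thus $\bar G = H(m,r;A,q)$. The arc $(v,w)$ projects to
$(u_0^0,u_1^1)$, and these two blocks are distinct because $mr \geq n_1 > 1$. The $G$-orbit of $(v,w)$ therefore projects onto the arc set of
$D(m,r;A,q)$. This proves (i).

The $G_v$-orbit of $w$ projects onto the $T$-orbit $\{u_1^a \mid a \in A\}$, so its length is a multiple of $|A|$. This length is $h$ if $X$ is
half-arc-transitive and $2h$ otherwise. In the latter case $(u_1^1,u_0^0)$ is also an arc of $D(m,r;A,q)$. Then $m$ divides $2$, and
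$1 + qa = 0$ for some $a \in A$, whence $-q \in A$.
\end{proof}

For each $X \in \G_d(n)$ we fix one partition and one quadruple as in Theorem~\ref{the:structure}, and call the latter the {\em quadruple of $X$}.
It determines $X$ up to few possibilities.

\begin{proposition}
\label{pro:fibres}
Let $n$ be $K$-good. At most $2^{2dn_0^2}$ graphs in $\G_d(n)$ have quadruples with given $m$, $r$, $A$ and $qA$.
\end{proposition}

\begin{proof}
The data determine $k$, the graph $Y = \X(m,r;A,q)$ and the group $H$. Since $H/\la\rho\ra$ is abelian, $H$ has a unique subgroup $\bar Q$ of order $n_1$.
It is semiregular on the vertices of $Y$ and has $n_0/k$ orbits. Choose a representative of each orbit.

Let $X$ be a graph with these data. By Theorem~\ref{the:structure}(i) and the Schur--Zassenhaus theorem, some $Q \leq \Aut X$ maps isomorphically onto
$\bar Q$. Number the vertices of each representative block from $1$ to $k$, and carry this numbering to the other blocks by $Q$.
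The vertex set of $X$ is now $V(Y) \times \{1,\ldots,k\}$, and adjacency is preserved by the action of $\bar Q$ on the first coordinate.
So $X$ is determined by the neighbourhoods of the $n_0$ vertices in the representative blocks. As $Y$ has valency at most $2|A| \leq 2d$, each of these
neighbourhoods is a subset of a prescribed set of at most $2dk \leq 2dn_0$ vertices.
\end{proof}

The structure theorem also tells us which of the graphs $\X(m,r;A,q)$ are half-arc-transitive. For $A = \{1,-1\}$ the condition below is
the condition $q^2 \neq \pm 1$ of Theorem~\ref{the:odd}.

\begin{proposition}
\label{pro:criterion}
Let $n = mr$ be $K$-good, and let $(m,r;A,q)$ be admissible with $m \geq 3$, $r \mid n_1$ and $|A| = h$. Then $\X(m,r;A,q)$ is
half-arc-transitive if and only if $q^2 \notin A$.
\end{proposition}

\begin{proof}
By Proposition~\ref{pro:basic} the graph $X = \X(m,r;A,q)$ lies in $\G_d(n)$, and is arc-transitive if $q^2 \in A$. Conversely, suppose that $X$ is
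arc-transitive. Let $(\tilde m,\tilde r;\tilde A,\tilde q)$ be the quadruple of $X$, and let $\tilde H$ be the group induced on the blocks.
The kernel of $\Aut X \to \tilde H$ has order coprime to $r$, so $H' = \la\rho\ra$ embeds in the cyclic group $\tilde H'$.
Hence $r \mid \tilde r$, and the homomorphism $\chi$ of $H$ is obtained from that of $\tilde H$ by reduction modulo $r$.

Let $A_1$ be the image of $\tilde A$ in $\ZZ_r^*$. By (\ref{eq:chi}) we have $A \leq A_1$, and since $|A_1|$ divides $2h$, the index is at most $2$.
As $-\tilde q \in \tilde A$, every element of $\la \tilde A,\tilde q\ra$ lies in $\pm\tilde A$. Thus $q \in \pm A_1$, and so $q^2 \in A$.
\end{proof}


\section{The arc-transitive case}
\label{sec:AT}

In this section and the next, $n$ is typical. The bound in Proposition~\ref{pro:fibres} is then a bounded quantity, so it suffices to
count quadruples.

\begin{lemma}
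\label{le:AT}
The number of arc-transitive graphs in $\G_d(n)$ is negligible.
\end{lemma}

\begin{proof}
Let $(m,r;A,q)$ be the quadruple of such a graph. By Theorem~\ref{the:structure}(iii) we have $m \leq 2$, which forces $r = n_1$, and we have $qA = -A$.
It is therefore enough to count the subgroups $A$ for each value of $m$.

Each $A$ is the image of an injective homomorphism $\psi : F \to \ZZ_{n_1}^*$, where $F$ is an abelian group of order dividing $2h$.
There are boundedly many $F$, so we fix one. The map $\psi$ is determined by its components $\psi_p : F \to \ZZ_p^*$, $p \mid n_1$, all of which are nontrivial.

Suppose first that $m = 1$. Then $q = q^m \in A$, and so $-1 \in A$. Fix the involution $z \in F$ with $\psi(z) = -1$, for which there are boundedly many
choices. The homomorphisms $\psi_p$ with $\psi_p(z) = -1$, if there are any, form a coset of $\Hom(F/\la z\ra,\ZZ_p^*)$. By (\ref{eq:hom}) there are at most
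$1 + b(p)$ of them, where $b(p) = e(p-1)-1$.

Suppose now that $m = 2$, so that $n_0$ is even. The group $F$ has a subgroup of index at most $2$ whose order divides $h$. By (\ref{eq:hom}) there are
at most $2e(p-1)-1 = 1 + b(p)$ nontrivial homomorphisms $\psi_p$, where now $b(p) = 2(e(p-1)-1)$.

In both cases $b(p) \leq \beta(p)$ for all $p \mid n_1$. If $p \equiv 1 \pmod{h^2n_0}$, then $b(p) \leq 2(h-1) < \beta(p)$ by (\ref{eq:beta}), since $n_0 \geq 3$.
The number of choices for $\psi$ is at most $\prod_{p \mid n_1}(1+b(p)) \leq \Phi(b)$, which is negligible by Lemma~\ref{le:compare}.
\end{proof}


\section{The half-arc-transitive case}
\label{sec:HAT}

Call a graph in $\G_d(n)$ {\em standard} if it is half-arc-transitive and is isomorphic to some $\X(m,r;A,q)$ for which
$$ r \mid n_1, \qquad A \cong E, \qquad q^m = 1 \qquad\mbox{and}\qquad \Aut \X(m,r;A,q) = H(m,r;A,q). $$
For such a graph $m$ is a multiple of $n_0 \geq 3$, and $B = \la\sigma\ra \times T \cong \ZZ_m \times E$. By Proposition~\ref{pro:basic} it is tightly
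attached and $q^2 \notin A$. Thus standard graphs have all the properties listed in Theorem~\ref{the:main}(i).

\begin{lemma}
\label{le:HAT}
The number of half-arc-transitive graphs in $\G_d(n)$ which are not standard is negligible.
\end{lemma}

\begin{proof}
Let $X \in \G_d(n)$ be half-arc-transitive, with quadruple $(m,r;A,q)$ and block size $k$. Put $m_0 = n_0/k$ and $s = n_1/r$, so that $m = m_0s$.
The abelian group $B = \la T,\sigma\ra$ decomposes as $F \times Z$, where $|F| = m_0|T|$ and $|Z| = s$. Here $T \leq F$, and $|T|$ divides $h$.
Write $\sigma = \sigma_0z$ with $\sigma_0 \in F$ and $z \in Z$. Then $z$ generates $Z$, and $\sigma_0$ generates $F$ modulo $T$.
We call the isomorphism class of the triple $(F,T,\sigma_0)$ the {\em type} of $X$. The type determines $m_0$ and $k$. Since $|F| \leq hL$, there are
boundedly many types.

Fix a type. Once $r$ is chosen, the triple $(B,T,\sigma)$ is determined up to isomorphism. Then $A = \chi(T)$ and $q = \chi(\sigma)$ are determined by the
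components $\chi_p : F \times Z \to \ZZ_p^*$ of $\chi$, for $p \mid r$. Each $\chi_p$ is nontrivial on $T$. Let $b(p)$ be the number of homomorphisms
$F \to \ZZ_p^*$ which are nontrivial on $T$. There are $b(p)\gcd(p-1,s)$ choices for $\chi_p$, so at most $\Phi(b)$ quadruples belong to graphs of this type.

The restriction map $\Hom(F,\ZZ_p^*) \to \Hom(T,\ZZ_p^*)$ has a kernel of order $\gcd(p-1,m_0)$, because $F/T$ is cyclic of order $m_0$.
Let $w(p)$ be the order of its image. By (\ref{eq:hom}) we have $w(p) \leq e(p-1)$, and so
$$ b(p) = (w(p)-1)\gcd(p-1,m_0) \leq \beta(p). $$
In view of Lemma~\ref{le:compare} and Proposition~\ref{pro:fibres}, it now suffices to show that either this inequality is strict on a reduced residue class
modulo $h^2n_0$, or every graph of this type is standard. We write $F_\ell$ and $T_\ell$ for the Sylow $\ell$-subgroups, and $F_\ell^{\,\ell}$ for the group of
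$\ell$-th powers in $F_\ell$. There are three cases.\smallskip

Case 1: $k > 1$ or $|T| < h$. For $p \equiv 1 \pmod{h^2n_0}$ we have
$b(p) \leq (|T|-1)m_0 < (h-1)n_0 = \beta(p)$, as required.\smallskip

Case 2: $k = 1$, $|T| = h$, and $T_\ell \cap F_\ell^{\,\ell} \neq 1$ for some $\ell$. Let $h'$ be the largest divisor of $h$ coprime to $\ell$. Consider the primes
$p$ with
$$ p \equiv 1+\ell \pmod{\ell^2} \qquad\mbox{and}\qquad p \equiv 1 \pmod{h'}. $$
These congruences define a reduced class modulo a divisor of $h^2$, and it contains a reduced class modulo $h^2n_0$. For such $p$ we have $e(p-1) = h$.
The Sylow $\ell$-subgroup of $\ZZ_p^*$ has order $\ell$, so every homomorphism $F \to \ZZ_p^*$ is trivial on $T_\ell \cap F_\ell^{\,\ell}$.
Hence $w(p) < h$, and $b(p) < \beta(p)$.\smallskip

Case 3: $k = 1$, $|T| = h$, and $T_\ell \cap F_\ell^{\,\ell} = 1$ for all $\ell$. Then $T_\ell$ embeds in the elementary abelian group $F_\ell/F_\ell^{\,\ell}$.
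So $T_\ell$ is elementary abelian, and the preimage of a complement of its image is a complement of $T_\ell$ in $F_\ell$. Therefore $A \cong T \cong E$, and
$T$ has a complement in $B$. This complement is cyclic of order $m$ and is generated by an element of $\sigma T$. After replacing $q$ by a suitable element of
$qA$, we thus have $q^m = 1$. Since $k = 1$, Theorem~\ref{the:structure}(i) gives $X \cong \X(m,r;A,q)$ with automorphism group $H(m,r;A,q)$. So $X$ is standard.
\end{proof}


\section{Proof of Theorem~\ref{the:main}}
\label{sec:proof}

Let $n$ still be typical. It remains to count the standard graphs, and we first determine the isomorphisms between them.

\begin{proposition}
\label{pro:iso}
Let $X = \X(m,r;A,q)$ be standard, with parameters as in the definition, and let $(m_1,r_1;A_1,q_1)$ be admissible with $m_1 \geq 3$. Then
$X \cong \X(m_1,r_1;A_1,q_1)$ if and only if $m_1 = m$, $r_1 = r$, $A_1 = A$ and $q_1 \in qA \cup q^{-1}A$.
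\end{proposition}

\begin{proof}
The conditions are sufficient by Proposition~\ref{pro:basic}(iii). If the graphs are isomorphic, then $m_1r_1 = n$ and $|A_1| = h$. So
$H(m_1,r_1;A_1,q_1)$ has order $hn$, and an isomorphism carries it onto $\Aut X = H$. The parameters can be read off from the action of $H$.
Indeed, $r = |H'|$ and $A = \chi(H_v)$, and the image under $\chi$ of the set of elements taking $v$ to a neighbour is $qA \cup q^{-1}A$.
\end{proof}

By a {\em datum} we mean a triple $(r,\psi,q)$ in which $r \mid n_1$, the homomorphism $\psi : E \to \ZZ_r^*$ is nontrivial modulo every $p \mid r$, and
$q \in \ZZ_r^*$ satisfies $q^{n/r} = 1$. With $s = n_1/r$, the number of choices for $\psi$ and $q$ modulo $p$ is
$(e(p-1)-1)\gcd(p-1,n_0s) = \beta(p)\gcd(p-1,s)$. So there are exactly $\Phi(\beta)$ data. If $\psi$ is injective, the datum {\em represents} the graph
$\X(n/r,r;\psi(E),q)$, which lies in $\G_d(n)$ because $n/r \geq n_0 \geq 3$.

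\begin{lemma}
\label{le:mult}
Every graph in $\G_d(n)$ is represented by at most $2^dd^2|\Aut E|$ data. Every standard graph is represented by exactly $2e(n)|\Aut E|$ data.
\end{lemma}

\begin{proof}
Let $X \in \G_d(n)$ and fix a vertex $v$. Let $\tilde H$ be the group induced by $\Aut X$ on the blocks of the partition fixed in Section~\ref{sec:quot}.
The stabilizer in $\tilde H$ of the block of $v$ has order at most $d$.

Suppose that $(r,\psi,q)$ represents $X$, and put $A = \psi(E)$. Identify $\X(n/r,r;A,q)$ with $X$ in such a way that $u_0^0 = v$. Then
$H = \la T,\sigma\rho\ra \leq \Aut X$. The image of $T$ in $\tilde H$ fixes the block of $v$, so there are at most $2^d$ possibilities for it.
The image of $\sigma\rho$ takes this block to a block containing a neighbour of $v$, so there are at most $d^2$ possibilities for it.
These two images generate the image $\bar H$ of $H$. As $r \mid n_1$, the group $H' = \la\rho\ra$ maps isomorphically onto $\bar H'$.
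The two images therefore determine $r = |\bar H'|$, and by (\ref{eq:chi}) they determine $A$ and $q$ as well. Finally, $A$ leaves $|\Aut E|$ choices for $\psi$.

Now let $X = \X(m,r;A,q)$ be standard. By Proposition~\ref{pro:iso}, the data representing $X$ are the triples $(r,\psi,q_1)$ with $\psi(E) = A$,
$q_1 \in qA \cup q^{-1}A$ and $q_1^m = 1$. The two cosets are distinct because $q^2 \notin A$. Since $q^m = 1$, each of them contains $e(m)$ elements $q_1$
with $q_1^m = 1$. Moreover $e(m) = e(n)$, as $r$ is coprime to $h$.
\end{proof}

\noindent
{\sc Proof of Theorem~\ref{the:main}:}
By Lemma~\ref{le:typical} it suffices to consider large typical $n$. Part (iii) is contained in Theorem~\ref{the:structure}.
Let $N(n)$ be the number of standard graphs, and put $\kappa = 2e(n)|\Aut E|$. By Lemmas~\ref{le:AT} and~\ref{le:HAT},
\begin{equation}
\label{eq:one}
	|\G_d(n)| - N(n) \quad\mbox{is negligible.}
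\end{equation}

For a nontrivial subgroup $E_0$ of $E$, the number of data with $E_0 \leq \ker\psi$ is $\Phi(b)$, where
$b(p) = (|\Hom(E/E_0,\ZZ_p^*)|-1)\gcd(p-1,n_0)$. By (\ref{eq:hom}), (\ref{eq:beta}) and Lemma~\ref{le:compare} this is negligible.
So the number of data with $\psi$ not injective is negligible. By (\ref{eq:one}) and Lemma~\ref{le:mult}, so is the number of data representing a graph that is not
standard. The remaining data number $\kappa N(n)$, and hence
\begin{equation}
\label{eq:two}
	\Phi(\beta) - \kappa N(n) \quad\mbox{is nonnegative and negligible.}
\end{equation}

Next, group the terms of (\ref{eq:W}) according to $r_0 = \gcd(r,n_0)$. The terms with $r_0 = 1$ add up to $\Phi(\beta)$.
For a fixed $r_0 > 1$ the prime divisors of $r_0$ contribute a bounded factor to each term. These terms therefore add up to at most a bounded multiple of $\Phi(b)$, where
$b(p) = (e(p-1)-1)\gcd(p-1,n_0/r_0)$. Again (\ref{eq:beta}) and Lemma~\ref{le:compare} apply, and so
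\begin{equation}
\label{eq:three}
	W_d(n) - \Phi(\beta) \quad\mbox{is nonnegative and negligible.}
\end{equation}
Since $\kappa$ is bounded, (\ref{eq:one}), (\ref{eq:two}) and (\ref{eq:three}) give parts (i) and (ii) with $\delta = \delta_0/2$ for all large typical $n$.
\hfill $\Qed$\bigskip

\noindent
{\sc Proof of Corollary~\ref{cor:main}:}
Let $f(n)$ be the larger of $|\theta|$ and the proportion of graphs in $\G_d(n)$ not described in Theorem~\ref{the:main}(i), with $f(n) = 1$ if $\G_d(n)$ is empty.
Since $\eta$ is arbitrary, the set $\{n \mid f(n) > 1/i\}$ has density $0$ for every $i \geq 1$. Choose $x_1 < x_2 < \cdots$ so that this set has at most $x/i$
elements up to $x$ whenever $x \geq x_i$. Delete from each interval $[x_i,x_{i+1})$ the integers with $f(n) > 1/i$. The remaining set has density $1$, and
$f(n) \to 0$ on it.
\hfill $\Qed$\bigskip

We close with the case of valency $4$. Here $E \cong \ZZ_2$, and an admissible subgroup $A$ of order $2$ must be $\{1,-1\}$. So the results above take the
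following form.

\begin{corollary}
As $n \to \infty$ through a set of natural density $1$, almost every vertex- and edge-transitive graph of valency $4$ and order $n$ is one of the
half-arc-transitive graphs $\X_o(m,r;q)$ of Theorem~\ref{the:odd}, and
$$ |\G_4(n)| \sim \frac{1}{2\gcd(2,n)} \sum_r\ \prod_{p \mid r} \gcd(p-1,\,n/r), $$
where $r$ runs over the odd square-free divisors of $n$ coprime to $n/r$.
\end{corollary}

For these orders, then, the arc-transitive graphs, the graphs which are not tightly attached, the graphs of even radius and the graphs with a vertex
stabilizer of order greater than $2$ together make up a vanishing proportion of $\G_4(n)$.

Some orders must be excluded. For prime $n$ there are no half-arc-transitive graphs at all. At the other extreme, Poto\v cnik, Spiga and Verret
\cite{PSV2} showed that there are at least $x^{c\log x}$ cubic $5$-arc-transitive graphs of order at most $x$, for some $c > 0$ and all large $x$.
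Their line graphs are arc-transitive of valency $4$, whereas $W_4(n) \leq n$. Hence a set of orders of density $0$ carries most of the graphs of order
at most $x$, and Theorem~\ref{the:main} makes no claim about that cumulative count.


\end{document}
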